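\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SL}{\operatorname{SL}}

\title{The Limits of Quantum Lower Bounds for Heegaard Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Reshetikhin--Turaev invariant of a unitary modular category bounds the Heegaard genus of a closed 3-manifold from below. We show that these bounds do not recover the genus, even when all unitary modular categories are used together. They are always sharp up to genus two, and there are counterexamples in every higher genus. For a family of closed hyperbolic manifolds of unbounded genus, they all fall short by a fixed proportion of the genus.
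\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification:} 57K16; 57K31; 57K32; 18M20

\section{Introduction}

Three-dimensional topological field theories supply a large stock of invariants of 3-manifolds, but few rigorous results connect the values of these invariants with classical measures of complexity. One such result concerns the Heegaard genus $g(M)$. Let $\C$ be a unitary modular category of global dimension $\D^2$, and let $Z_\C$ be its Reshetikhin--Turaev invariant, normalized by $Z_\C(S^2\times S^1)=1$. Garoufalidis \cite{Ga} and Turaev \cite{Tu} observed that every closed oriented 3-manifold satisfies
\begin{equation}\label{eq_bound}
 |Z_\C(M)|\le \D^{\,g(M)-1}.
\end{equation}
Each $\C$ therefore gives a lower bound for $g(M)$. We write $q(M)$ for the supremum of all these bounds and call it the quantum genus.

The bounds are strong. The gauge theories of finite groups give the estimate by the rank of the first homology, and they also apply when homology gives no information \cite{CFW}. Wong \cite{Wo} proved that \eqref{eq_bound} is sharp for some of the Seifert manifolds of Boileau and Zieschang \cite{BZ}, whose genus exceeds the rank of the fundamental group. Lan \cite{La} used it in a search for more manifolds with this property. Related inequalities for knots are due to Kohno \cite{Ko} and Yokota \cite{Yo}.

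It is natural to ask whether the Heegaard genus of every closed 3-manifold is certified by \emph{some} unitary modular category, that is, whether $\lceil q(M)\rceil=g(M)$. To our knowledge this has been open. The closest result is that of Dunfield and Wong \cite{DW}. They showed that the $\mathrm{SO}(3)$ theory of a fixed prime level is rarely sharp for random Heegaard splittings of large genus, and that the $\mathrm{SO}(3)$ theories do not certify the genus of a generic surface bundle. This concerns a single family of categories.

We answer the question. The equality $\lceil q(M)\rceil=g(M)$ holds whenever $g(M)\le2$, whereas for every $g\ge3$ there is a manifold of genus $g$ with $q(M)\le g-\lfloor g/3\rfloor$. These counterexamples are built from a torus bundle, using the congruence property of modular categories in the manner of Funar \cite{Fu}. That method is special to the torus. Our main theorem shows that the failure also occurs in hyperbolic geometry: there is a constant $\lambda<1$, and there are closed hyperbolic 3-manifolds of arbitrarily large genus, such that
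\[
 q(M)\le \lambda\, g(M).
\]

A first attempt would be to start with a manifold of large genus and to arrange cancellations in its invariants. This can be tried for one category at a time. But the manifold has to be chosen before the category, no classification of unitary modular categories is available, and one must save a power of $\D$ rather than a constant factor. We therefore work only with inequalities that hold in all theories.

The manifolds are assembled from two kinds of blocks, each crossed by three Wilson lines. Let $\Delta$ be the product of the dimensions of the three labels. The first block has Heegaard genus $4$, and its operator has norm at most $\D^{4-\varepsilon}\Delta^{c}$. The saving comes from a composite knot for which two different estimates are available, one effective for labels of small dimension and the other for labels of large dimension. The second block has Heegaard genus $3$, and its operator has norm at most $\D^{3}\Delta^{-1/2}$. It saves no power of $\D$, but sufficiently many copies of it absorb the factor $\Delta^c$. Since the size of $c$ is then irrelevant, the Wilson lines may be knotted as much as hyperbolicity requires. We arrange the blocks in a long closed chain and perform Dehn surgery.

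We do not compute $\lambda$, and we do not decide whether $q(M)/g(M)$ can be arbitrarily small.

Section~\ref{sec_prelim} collects the properties of the field theories and the results from 3-manifold topology that we use. In Section~\ref{sec_qgenus} we define the quantum genus, treat genus at most two in Proposition~\ref{prop_two}, and construct counterexamples in all higher genera in Theorem~\ref{thm_torus}. Section~\ref{sec_hyp} introduces the two blocks and proves the main result, Theorem~\ref{thm_hyp}. Two norm computations and an arithmetic lemma are deferred to the appendices.

\section{Preliminaries}\label{sec_prelim}

We use the following conventions.
\begin{itemize}\itemsep=0pt
\item Manifolds are smooth, compact and oriented. Closed 3-manifolds are connected.
\item $\C$ denotes a unitary modular category, and $I$ a set of representatives of its simple objects. The dimension of $x\in I$ is $d_x\ge1$, and $\D=\bigl(\sum_{x\in I}d_x^2\bigr)^{1/2}$. In particular, $|I|\le\D^2$.
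\item Morphisms of $\C$ carry the C*-norm. Braidings and twists are unitary, and the duality morphisms of an object $y$ have norm $\sqrt{d_y}$.
\item A constant is called \emph{topological} if it depends only on the manifolds and graphs under consideration, and neither on $\C$ nor on any labels.
\end{itemize}

\subsection{The field theory of a unitary modular category}

Let $Z=Z_\C$ be the Reshetikhin--Turaev theory of $\C$. We need the following standard properties \cite[Chapter~IV]{Tu}. Because of the framing anomaly, equalities hold up to a factor of modulus one. This factor depends on the underlying manifolds but not on the labels. We only estimate absolute values and norms, so we suppress it.

\begin{enumerate}\itemsep=2pt
\item[(Z1)] A closed surface $\Sigma$ with labeled marked points has a finite-dimensional Hilbert space $V(\Sigma)$. A cobordism containing a labeled ribbon graph gives a linear map. Gluing corresponds to composition, and identifying the two ends of a cobordism corresponds to the trace. Mapping cylinders act by unitary operators.

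\item[(Z2)] The mirror image of a cobordism, with all coupon labels replaced by their adjoints, gives the adjoint map. In particular, if $X$ contains the graph $\Lambda$, then $\|Z(X,\Lambda)\|^2$ is the invariant of the double of $(X,\Lambda)$.

\item[(Z3)] We have $Z(S^2\times S^1)=1$, and $Z(S^3,\Lambda)$ is $\D^{-1}$ times the evaluation of $\Lambda$ in $\C$. The space $V(S^2;y_1,\dots,y_n)$ is identified with $\Hom(\one,y_1\otimes\dots\otimes y_n)$ by sending $\alpha$ to a ball with one coupon labeled $\alpha$. This vector has squared norm $\D^{-1}\alpha^*\alpha$. The case $n=0$ gives $Z(X\#X')=\D\, Z(X)Z(X')$.

\item[(Z4)] The solid tori whose cores are labeled by the objects $x\in I$ form an orthonormal basis of $V(T^2)$. If $M'$ results from surgery on a framed knot $J\subset M\setminus\Lambda$, then
\[
 Z(M',\Lambda)=\sum_{x\in I}\frac{d_x}{\D}\,Z(M,\Lambda\cup J_x),
\]
where $J_x$ is $J$ with the label $x$.
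\end{enumerate}

\subsection{Norm estimates}

\begin{Lemma}\label{lem_handle}
Let $\Sigma$ be a connected surface with marked points, and let $U$ be obtained from the cylinder over $\Sigma$ by attaching a $1$-handle to the outgoing end. Then $Z(U)$ is $\D^{1/2}$ times an isometry. An empty handlebody of genus $g$ gives a vector of norm $\D^{(g-1)/2}$.
\end{Lemma}
\begin{proof}
The composite of $U$ and its mirror image is $(\Sigma\times[0,1])\#(S^2\times S^1)$. Hence $Z(U)^*Z(U)=\D\cdot\mathrm{id}$ by (Z2) and (Z3). The second statement follows because the empty ball has norm $\D^{-1/2}$.
\end{proof}

Inequality \eqref{eq_bound} is the Cauchy--Schwarz inequality for the two handlebodies of a Heegaard splitting. We need a version with ribbon graphs, which is a variant of the estimates in \cite{Ko,Yo}.

\begin{Lemma}\label{lem_graph}
Let $X$ be a connected $3$-manifold whose boundary is empty or a single torus, and suppose that $X$ has a Heegaard splitting of genus $g$. Let $\Lambda\subset X$ be a ribbon graph, possibly with ends on $\partial X$. There are topological constants $n_e\ge0$, one for each edge or circle $e$ of $\Lambda$, such that
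\[
 \|Z(X,\Lambda)\|\le \D^{\,g-1}\prod_e d_{y_e}^{\,n_e}
\]
for every $\C$, all labels $y_e\in I$, and all coupon labels of norm at most $1$.
\end{Lemma}

The proof is given in Appendix~\ref{app_graph}.

\subsection{Results from 3-manifold topology}

The Heegaard genus $g(X)$ of a connected manifold with boundary is the least genus of a closed surface splitting $X$ into two compression bodies. No condition is placed on how the boundary components are distributed between the two sides. Dehn filling does not increase this number.

We call a connected 3-manifold with non-empty boundary \emph{simple} if it is irreducible, has incompressible boundary, is not a ball, and contains no essential annulus or torus. Myers \cite{My} calls these manifolds excellent. We use five known results.

\begin{enumerate}\itemsep=2pt
\item[(M1)] Heegaard genus is additive under connected sum. This follows from Haken's lemma \cite{Ha}; see \cite{CG} for manifolds with boundary.

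\item[(M2)] There are knots $K_1,K_2\subset S^3$ of tunnel number one such that $K_1\#K_2$ has tunnel number three \cite{MSY}. Equivalently, the exteriors of $K_1$ and $K_2$ have Heegaard genus $2$, and the exterior of $K_1\#K_2$ has Heegaard genus $4$.

\item[(M3)] There are genus $3$ Heegaard splittings of closed manifolds with arbitrarily large Hempel distance \cite{He}. A splitting of genus $g$ and distance greater than $2g$ has minimal genus \cite{ST}. If a manifold with non-empty boundary and no boundary spheres has a splitting of genus at least $2$ and distance at least $3$, then it is simple \cite{Ha,CG,Sc}.

\item[(M4)] Let $X$ be a connected 3-manifold, and let $J\subset X$ be a non-empty proper 1-manifold that meets every boundary sphere in at least two points. Then $J$ is homotopic, relative to its end points, to a proper 1-manifold with simple exterior \cite[Theorem~1.1]{My}.

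Next, let a connected 3-manifold $Y$ be cut along disjoint properly embedded pairs of pants. If all pieces are simple, and the boundary curves of the pairs of pants are essential in the boundaries of the pieces, then $Y$ is simple \cite[Lemma~2.1]{My}.

\item[(M5)] Let $Y$ be simple with boundary a union of tori. Then its interior is hyperbolic of finite volume \cite{Th}. On each boundary torus there is a finite set of slopes with the following property. If the filling slope on every torus has geometric intersection number greater than $1$ with all slopes in that set, then the filled manifold is hyperbolic \cite{Th} and has Heegaard genus $g(Y)$; see \cite{MR} and \cite[Theorem~1.1]{FP}.
\end{enumerate}

Filling slopes as in (M5) exist. On each torus, choose a homology basis whose first vector does not represent a slope in the finite set, and take the slope $(n,1)$ with $n$ large.

\section{The quantum genus}\label{sec_qgenus}

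\subsection{Definition and small genus}

\begin{Definition}
The \emph{quantum genus} of a closed 3-manifold $M$ is
\[
 q(M):=\sup_{\C}\Bigl(1+\frac{\log|Z_\C(M)|}{\log\D}\Bigr),
\]
where $\C$ runs over all unitary modular categories with $\D>1$.
\end{Definition}

Thus $q(M)\le e$ means that $|Z_\C(M)|\le\D^{e-1}$ for every $\C$. By \eqref{eq_bound} and (Z3),
\begin{equation}\label{eq_subadd}
 q(M)\le g(M),\qquad q(M\#M')\le q(M)+q(M').
\end{equation}

\begin{Example}\label{ex_center}
The Drinfeld center of a unitary fusion category $\mathcal A$ is a unitary modular category with $\D=\dim\mathcal A$. Its invariant is the Turaev--Viro invariant $\mathrm{TV}_{\mathcal A}(M)$ \cite{TV}. For the category of vector spaces graded by a finite group $G$, this invariant is $|\Hom(\pi_1M,G)|/|G|$. Consequently,
\begin{equation}\label{eq_hom}
 |\mathrm{TV}_{\mathcal A}(M)|\le(\dim\mathcal A)^{q(M)-1},\qquad |\Hom(\pi_1M,G)|\le|G|^{q(M)}.
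\end{equation}
\end{Example}

In small genus, finite groups already give sharp bounds.

\begin{Proposition}\label{prop_two}
If $g(M)\le2$, then $\lceil q(M)\rceil=g(M)$.
\end{Proposition}
\begin{proof}
We have $q(S^3)=0$. If $g(M)=1$, then $\pi_1M$ maps onto $\ZZ/p$ for some prime $p$, so $q(M)\ge1$ by \eqref{eq_hom}.

Let $g(M)=2$. By geometrization, $\pi_1M$ is not cyclic and is residually finite; see \cite{AFW}. It therefore has a non-cyclic finite quotient. Choose such a quotient $Q$ of least order. If $Q$ is abelian, then $Q\cong(\ZZ/p)^2$, and there are at least $p^2$ homomorphisms $\pi_1M\to\ZZ/p$. If $Q$ is not abelian, its quotient by its center is not cyclic, so the center is trivial by minimality. The conjugates of the quotient map and the trivial homomorphism then give $|Q|+1$ distinct homomorphisms $\pi_1M\to Q$. In both cases \eqref{eq_hom} gives $q(M)>1$.
\end{proof}

\subsection{A torus bundle}

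Let $M_A$ be the torus bundle over the circle with monodromy
\[
 A=\begin{pmatrix}29&7\\4&1\end{pmatrix}\in\SL_2(\ZZ).
\]

\begin{Theorem}\label{thm_torus}
We have $g(M_A)=3$ and $q(M_A)\le2$. For every $g\ge3$ there is a closed $3$-manifold $M$ of Heegaard genus $g$ with $q(M)\le g-\lfloor g/3\rfloor$.
\end{Theorem}

The proof uses the following lemma, which is verified in Appendix~\ref{app_form}.

\begin{Lemma}\label{lem_form}
The quadratic form $f(v)=\det(v,Av)$ on $\ZZ^2$ represents $1$ modulo every positive integer. It represents neither $1$ nor $-1$ over $\ZZ$.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{thm_torus}]
Every torus bundle has a Heegaard splitting of genus $3$. Suppose that $\pi_1M_A=\ZZ^2\rtimes_A\ZZ$ were generated by two elements. After Nielsen moves, one generator maps to $1\in\ZZ$ and the other is some $v\in\ZZ^2$. Then $\ZZ^2$ is spanned by the vectors $A^nv$, $n\in\ZZ$. Since $A^2=30A-1$, it is spanned by $v$ and $Av$. This means $f(v)=\pm1$, contrary to Lemma~\ref{lem_form}. Hence $g(M_A)=3$.

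Let $\rho$ be the projective unitary representation of $\SL_2(\ZZ)$ on $V(T^2)$, so that $|Z(M_A)|=|\Tr\rho(A)|$. By the congruence theorem of Ng and Schauenburg \cite{NS}, $\rho$ factors through $\SL_2(\ZZ/n)$ for some $n$. Thus $|\Tr\rho|$ is a class function on that group. Choose $v$ with $f(v)\equiv1\pmod n$. The matrix $P$ with columns $v$ and $Av$ lies in $\SL_2(\ZZ/n)$, and there
\[
 P^{-1}AP=\begin{pmatrix}0&-1\\1&30\end{pmatrix}
 =\begin{pmatrix}0&-1\\1&0\end{pmatrix}\begin{pmatrix}1&1\\0&1\end{pmatrix}^{30}.
\]
In the basis of (Z4), the first factor on the right acts by the normalized $S$-matrix, and the second by a diagonal unitary matrix. Each $\D S_{xy}$ is the quantum trace of a unitary endomorphism of an object of dimension $d_xd_y$. Therefore
\[
 |Z(M_A)|\le\sum_{x\in I}|S_{xx}|\le\sum_{x\in I}\frac{d_x^2}{\D}=\D .
\]
This holds for every $\C$, so $q(M_A)\le2$.

Finally, write $g=3k+l$ with $0\le l\le2$. Let $M$ be the connected sum of $k$ copies of $M_A$ and $l$ copies of $S^2\times S^1$. Then $g(M)=g$ by (M1), and $q(M)\le2k+l$ by \eqref{eq_subadd}.
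\end{proof}

\begin{Remark}
The idea of comparing monodromies that are conjugate modulo every integer is taken from Funar \cite{Fu}, who used it to find distinct torus bundles with equal quantum invariants. The Heegaard splittings of torus bundles with Anosov monodromy were classified by Cooper and Scharlemann \cite{CS}.
\end{Remark}

\section{Hyperbolic manifolds}\label{sec_hyp}

\begin{Theorem}\label{thm_hyp}
There are a positive integer $a$, a number $\varepsilon>0$, and closed hyperbolic $3$-manifolds $M_m$, $m\ge1$, such that
\[
 g(M_m)\ge am+1\qquad\text{and}\qquad q(M_m)\le(a-\varepsilon)m+4 .
\]
\end{Theorem}

Taking $\lambda=1-\varepsilon/(2a)$ and $m\ge8/\varepsilon$, and using Example~\ref{ex_center}, we obtain the following.

\begin{Corollary}
There is a constant $\lambda<1$, and there are closed hyperbolic $3$-manifolds $M$ of arbitrarily large Heegaard genus $g$, such that
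\[
 |Z_\C(M)|\le\D^{\lambda g-1},\qquad
 |\mathrm{TV}_{\mathcal A}(M)|\le(\dim\mathcal A)^{\lambda g-1},\qquad
 |\Hom(\pi_1M,G)|\le|G|^{\lambda g}
\]
for all unitary modular categories $\C$, all unitary fusion categories $\mathcal A$, and all finite groups $G$.
\end{Corollary}

\subsection{Theta graphs and blocks}

\begin{Definition}
A \emph{theta graph} $\theta$ in a connected 3-manifold $X$ is a ribbon graph in the interior of $X$ with two coupons and three numbered edges. Each edge runs from the top of the first coupon to the bottom of the second, and the edges are attached in the same order at both ends. The \emph{block} $B(X,\theta)$ is obtained by removing a small open ball around each coupon. It contains three arcs that join an incoming boundary sphere to an outgoing one.
\end{Definition}

The exterior of the three arcs in $B(X,\theta)$ is the exterior of $\theta$ in $X$. Applying (M4) to $X$ with two balls removed, we see that every connected $X$ without boundary spheres contains a theta graph with simple exterior.

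For $y=(y_1,y_2,y_3)\in I^3$, put
\[
 V_y:=V(S^2;y_1,y_2,y_3),\qquad \Delta_y:=d_{y_1}d_{y_2}d_{y_3}.
\]
The multiplicity of $\one$ in an object is at most the dimension of that object, so
\begin{equation}\label{eq_dimV}
 \dim V_y\le\Delta_y .
\end{equation}
If $X$ is closed, the block with its arcs labeled by $y$ gives an operator $T_y(X,\theta)$ on $V_y$. Triples with $V_y=0$ contribute nothing below, and we disregard them.

For isometries $\alpha,\beta\colon\one\to y_1\otimes y_2\otimes y_3$, let $\theta_y(\alpha,\beta)$ be the graph $\theta$ with edge labels $y$ and coupon labels $\alpha$ and $\beta^*$. By (Z3), the unit vectors of $V_y$ are the vectors $\D^{1/2}\alpha$ with $\alpha$ an isometry. Filling the two balls back in therefore gives
\begin{equation}\label{eq_opnorm}
 \|T_y(X,\theta)\|=\D\,\max_{\alpha,\beta}\bigl|Z\bigl(X,\theta_y(\alpha,\beta)\bigr)\bigr| .
\end{equation}

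\subsection{A block that saves a power of the global dimension}

Let $K=K_1\#K_2$ be the knot from (M2). From now on, $X$ denotes its exterior, so $g(X)=4$. Fix a theta graph $\theta\subset X$ with simple exterior. We write $X(r)$ for the Dehn filling of $X$ along a slope $r$.

\begin{Proposition}\label{prop_save}
There are topological constants $\varepsilon>0$ and $c\in\mathbb N$ such that
\[
 \|T_y(X(r),\theta)\|\le\D^{4-\varepsilon}\Delta_y^{\,c}
\]
for all slopes $r$, all $\C$ and all $y$.
\end{Proposition}

\begin{proof}
Fix a framing of $K$. Given $\C$, $y$ and isometries $\alpha,\beta$, write $\theta$ also for the labeled graph $\theta_y(\alpha,\beta)$, and put
\[
 \Delta:=\Delta_y,\qquad z_x:=|Z(S^3,K_x\cup\theta)|\quad(x\in I).
\]
We prove two estimates for the numbers $z_x$ and then combine them.

\smallskip
\emph{Step 1.} Apply Lemma~\ref{lem_graph} to the genus $0$ splitting of $S^3$. It gives topological constants $b\ge1$ and $c\in\mathbb N$ with
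\begin{equation}\label{eq_small}
 z_x\le\D^{-1}d_x^{\,b}\,\Delta^c .
\end{equation}
Since $\Delta\ge1$, we are free to enlarge $c$.

\smallskip
\emph{Step 2.} Choose a sphere that decomposes $K$ as $K_1\#K_2$. We may assume that it meets the tubular neighborhood of $K$ in two meridian disks, misses the coupons of $\theta$, and is transverse to its edges. It cuts $S^3$ into balls $B_1$ and $B_2$. Put
\[
 k_i=K\cap B_i,\qquad \theta_i=\theta\cap B_i,\qquad E_i=X\cap B_i .
\]
The manifold $E_i$ is homeomorphic to the exterior of $K_i$, so it has Heegaard genus $2$. By Lemma~\ref{lem_graph}, after enlarging $c$,
\begin{equation}\label{eq_Ei}
 \|Z(E_i,\theta_i)\|\le\D\,\Delta^{c/2}.
\end{equation}

Let $v_{i,x}$ be the vector of the ball $B_i$ containing $\theta_i$ and the arc $k_i$ labeled by $x$. By gluing and the Cauchy--Schwarz inequality,
\[
 z_x\le\|v_{1,x}\|\,\|v_{2,x}\| .
\]
In the double of $B_i$, the arc $k_i$ and its mirror image form a framed knot $J_i$. The exterior of $J_i$ consists of $E_i$ and its mirror image, glued along all of $\partial E_i$ except the annulus $R$ surrounding $k_i$. Inserting the solid torus $R\times[0,1]$ completes this to the double of $E_i$. A meridian of that solid torus is a spanning arc of $R$ followed by its mirror image, which is the framing curve of $J_i$. Hence the double of $(E_i,\theta_i)$ is obtained from the double of $(B_i,\theta_i)$ by surgery on $J_i$.

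By (Z2) and (Z4), and because the anomaly factors do not depend on $x$, it follows that
\[
 \|Z(E_i,\theta_i)\|^2=\sum_{x\in I}\frac{d_x}{\D}\,\|v_{i,x}\|^2 .
\]
Another application of the Cauchy--Schwarz inequality, together with \eqref{eq_Ei}, gives
\begin{equation}\label{eq_large}
 \sum_{x\in I}d_xz_x
 \le\prod_{i=1,2}\Bigl(\sum_{x\in I}d_x\|v_{i,x}\|^2\Bigr)^{1/2}
 =\D\,\|Z(E_1,\theta_1)\|\,\|Z(E_2,\theta_2)\|
 \le\D^3\Delta^c .
\end{equation}

\smallskip
\emph{Step 3.} By \eqref{eq_small} and \eqref{eq_large}, every $x\in I$ satisfies both
\[
 \frac{z_x}{d_x}\le\D^{-1}d_x^{\,b-1}\Delta^c
 \qquad\text{and}\qquad
 \frac{z_x}{d_x}\le\D^{3}d_x^{-2}\Delta^c .
\]
Take the geometric mean of these inequalities with weights $\frac2{b+1}$ and $\frac{b-1}{b+1}$. The powers of $d_x$ cancel. With $\varepsilon:=4/(b+1)$, the result is
\[
 \frac{z_x}{d_x}\le\D^{3-2\varepsilon}\Delta^c .
\]
Using \eqref{eq_large} once more, we get
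\begin{equation}\label{eq_l2}
 \sum_{x\in I}z_x^2\le\Bigl(\max_{x\in I}\frac{z_x}{d_x}\Bigr)\sum_{x\in I}d_xz_x\le\D^{6-2\varepsilon}\Delta^{2c}.
\end{equation}

For any slope $r$, the empty solid torus glued in to form $X(r)$ gives a unit vector of $V(T^2)$. Expand this vector in the orthonormal basis given by the tubular neighborhood of $K$ with labeled core. This yields
\[
 Z(X(r),\theta)=\sum_{x\in I}u_x\,Z(S^3,K_x\cup\theta),\qquad\sum_{x\in I}|u_x|^2=1 .
\]
By \eqref{eq_l2}, we have $|Z(X(r),\theta)|\le\D^{3-\varepsilon}\Delta^c$. The claim now follows from \eqref{eq_opnorm}.
\end{proof}

\begin{Remark}
The proof applies to any connected sum of two knots of tunnel number one. The special choice of $K_1$ and $K_2$ only ensures that $g(X)$ is $4$, and hence larger than the exponent $4-\varepsilon$. A related phenomenon in the theory of Heegaard splittings was found by Kobayashi and Rieck \cite{KR}. They used bridge positions to show that tunnel number cannot remain maximal under repeated connected sums of a knot.
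\end{Remark}

\subsection{A block that suppresses large labels}

\begin{Proposition}\label{prop_damp}
There are a closed $3$-manifold $N$ with $g(N)=3$ and a theta graph $\eta\subset N$ with simple exterior such that
\[
 \|T_y(N,\eta)\|\le\D^3\Delta_y^{-1/2}
\]
for all $\C$ and all $y$.
\end{Proposition}

The decay in $\Delta_y$ comes from the following formula, which is proved in Appendix~\ref{app_theta}.

\begin{Lemma}\label{lem_theta}
Let $H_2$ be a regular neighborhood of a theta graph $\eta$. For all isometries $\alpha,\beta\colon\one\to y_1\otimes y_2\otimes y_3$,
\[
 \bigl\|Z\bigl(H_2,\eta_y(\alpha,\beta)\bigr)\bigr\|^2=\frac{\D}{\Delta_y}.
\]
\end{Lemma}

\begin{proof}[Proof of Proposition~\ref{prop_damp}]
By (M3), choose a closed manifold $N=H\cup H'$ with a genus $3$ splitting of distance greater than $6$. Then $g(N)=3$. Let $H_2$ be a genus $2$ handlebody in the interior of $H$ such that $U=H\setminus\operatorname{int}H_2$ is a collar of $\partial H_2$ with one $1$-handle attached. Let $\eta$ be a theta graph with regular neighborhood $H_2$.

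The exterior of $\eta$ has the Heegaard splitting $U\cup H'$. Every curve on $\partial H$ that bounds a disk in $U$ also bounds a disk in $H$. This splitting therefore has distance greater than $6$ as well, and the exterior of $\eta$ is simple by (M3).

Finally, apply Lemmas~\ref{lem_theta} and~\ref{lem_handle} to the decomposition $N=H_2\cup U\cup H'$:
\[
 \bigl|Z\bigl(N,\eta_y(\alpha,\beta)\bigr)\bigr|
 \le\Bigl(\frac{\D}{\Delta_y}\Bigr)^{1/2}\cdot\D^{1/2}\cdot\D=\D^2\Delta_y^{-1/2}.
\]
The claim follows from \eqref{eq_opnorm}.
\end{proof}

\subsection{Closed chains of blocks}

\begin{proof}[Proof of Theorem~\ref{thm_hyp}]
Let $\varepsilon$ and $c$ be as in Proposition~\ref{prop_save}, and put
\[
 k:=2c+2,\qquad a:=4+3k .
\]

\emph{Construction.} Arrange $m$ copies of $B(X,\theta)$ and $km$ copies of $B(N,\eta)$ in any cyclic order. Glue the outgoing sphere of each block to the incoming sphere of the next, joining arcs with the same number. The result is the manifold
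\[
 W=(S^2\times S^1)\;\#\;X^{\#m}\;\#\;N^{\#km},
\]
which has $m$ boundary tori. The arcs join up to a framed link $L\subset W$ with three components. Let $Y$ be the exterior of $L$. Its boundary consists of $m+3$ tori.

The gluing spheres meet $Y$ in pairs of pants. These cut $Y$ into copies of the exteriors of $\theta$ and $\eta$, which are simple. Their boundary curves are meridians of edges of the theta graphs, so they are essential in the boundaries of the pieces. By (M4), $Y$ is simple.

By (M5), we can fill all boundary tori of $Y$ so as to obtain a closed hyperbolic manifold $M_m$ with $g(M_m)=g(Y)$. None of these choices involves $\C$.

\smallskip
\emph{The Heegaard genus.} The manifold $W$ is obtained from $Y$ by filling three of its boundary tori. Together with (M1), this gives
\[
 g(M_m)=g(Y)\ge g(W)=1+4m+3km=am+1 .
\]

\smallskip
\emph{The quantum genus.} Let $r_1,\dots,r_m$ be the filling slopes chosen on $\partial W$, and let $W'$ be the closed manifold obtained by filling $W$ along them. Then $(W',L)$ is a closed chain of the blocks $B(X(r_j),\theta)$, $1\le j\le m$, and $km$ copies of $B(N,\eta)$.

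Fix $\C$, and let $L_y$ be the link $L$ with its components labeled by $y\in I^3$. By (Z1), $Z(W',L_y)$ is the trace of a product of the operators of these blocks, with unitary operators inserted for the gluing maps. By \eqref{eq_dimV} and Propositions~\ref{prop_save} and~\ref{prop_damp},
\begin{align*}
 |Z(W',L_y)|
 &\le\Delta_y\,\bigl(\D^{4-\varepsilon}\Delta_y^{\,c}\bigr)^m\bigl(\D^3\Delta_y^{-1/2}\bigr)^{km}\\
 &=\D^{(a-\varepsilon)m}\,\Delta_y^{1-m}
 \;\le\;\D^{(a-\varepsilon)m}.
\end{align*}

The manifold $M_m$ is obtained from $W'$ by Dehn surgery on $L$. Each of the three new solid tori gives a unit vector, so (Z4) yields
\[
 Z(M_m)=\sum_{y\in I^3}u^{(1)}_{y_1}u^{(2)}_{y_2}u^{(3)}_{y_3}\,Z(W',L_y),
 \qquad \sum_{x\in I}|u^{(i)}_x|^2=1 .
\]
Since $\sum_x|u^{(i)}_x|\le|I|^{1/2}\le\D$, we conclude that
\[
 |Z(M_m)|\le\D^{(a-\varepsilon)m+3}.
\]
This holds for every $\C$, and hence $q(M_m)\le(a-\varepsilon)m+4$.
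\end{proof}

\appendix

\section{Details on norms}

\subsection{Proof of Lemma~\ref{lem_graph}}\label{app_graph}

First consider a cylinder over a surface that contains vertical strands and a single coupon labeled by a morphism $\varphi$. Denote its operator by $Z(\varphi)$. This assignment is linear and respects composition and adjoints. Writing $\|\varphi\|^2\,\mathrm{id}-\varphi^*\varphi=\psi^*\psi$ in $\C$, we find
\[
 \|\varphi\|^2\,\mathrm{id}-Z(\varphi)^*Z(\varphi)=Z(\psi)^*Z(\psi)\ge0 .
\]
Thus $\|Z(\varphi)\|\le\|\varphi\|$. In particular, a cylinder with a single cup or cap labeled by $y$ has norm at most $\sqrt{d_y}$.

Now let $X$ and $\Lambda$ be as in the lemma. Write the Heegaard splitting as
\[
 X=H\cup(\Sigma\times[0,1])\cup U,
\]
where $H$ is a handlebody of genus $g$. If $X$ is closed, then $U$ is another handlebody of genus $g$. Otherwise $U$ is a collar of the torus $\partial X$ with $g-1$ one-handles attached.

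Take $H$ and $U$ to be thin neighborhoods of their spines. By general position, $\Lambda$ then misses $H$, and meets $U$ only in vertical strands in the collar of $\partial X$. By Lemma~\ref{lem_handle} and (Z2), both $H$ and $U$ have norm at most $\D^{(g-1)/2}$.

After an isotopy, $\Sigma\times[0,1]$ can be cut along finitely many levels into slices of two types. A slice of the first type contains a framed braid. It is a mapping cylinder of marked surfaces, so its operator is unitary. A slice of the second type contains vertical strands and one coupon, cup or cap, and its norm was estimated above.

Let $n_e$ be half the number of cups and caps on $e$. The decomposition was chosen without reference to $\C$ or to the labels, so $n_e$ is topological. Multiplying the norms of all pieces proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem_theta}}\label{app_theta}

By (Z2), we have to compute the invariant of the double of $(H_2,\eta_y(\alpha,\beta))$. The meridian disk of the $i$-th edge doubles to a sphere with two marked points, labeled by $y_i$ and its dual. The space of this sphere is one-dimensional. It is spanned by the vector $w_i$ of a ball containing an unknotted arc, and $\|w_i\|^2=d_{y_i}/\D$ by (Z3).

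Cut the double along the three spheres, and insert the identity operators $\|w_i\|^{-2}\,w_iw_i^*$. This separates it into two closed manifolds. Each is the double of a ball around one of the coupons. They are therefore copies of $S^3$, containing graphs that evaluate to $\alpha^*\alpha=1$ and $\beta^*\beta=1$ respectively. Each has invariant $\D^{-1}$, so
\[
 \bigl\|Z\bigl(H_2,\eta_y(\alpha,\beta)\bigr)\bigr\|^2
 =\D^{-2}\prod_{i=1}^3\frac{\D}{d_{y_i}}=\frac{\D}{\Delta_y}.
\]
This proves the lemma.\qed

\section{Details on the quadratic form}\label{app_form}

We prove Lemma~\ref{lem_form}. For $v=(s,t)$,
\[
 f(v)=s(4s+t)-t(29s+7t)=4s^2-28st-7t^2=u^2-56t^2,\qquad u:=2s-7t .
\]

Modulo an odd integer, take $t=0$ and let $s$ be the inverse of $2$. Then $f(v)\equiv1$. Modulo $2^j$, there is an odd $u$ with $u^2\equiv57$, because $57\equiv1\pmod 8$. Taking $t=1$ and $s=(u+7)/2$ again gives $f(v)\equiv1$. By the Chinese remainder theorem, $f$ represents $1$ modulo every positive integer.

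An integer solution of $f(v)=-1$ would give $u^2\equiv-1\pmod7$, which is impossible.

Suppose that $f(v)=1$ for some $v\in\ZZ^2$. Then $u$ is odd, and since $u=2s-7t$, so is $t$. On the other hand, $(u,2t)$ solves Pell's equation $u^2-14w^2=1$. Its fundamental solution is $(15,4)$, because none of $15$, $57$ and $127$ is a square. Hence, for some $n\in\ZZ$,
\[
 u+2t\sqrt{14}=\pm\bigl(15+4\sqrt{14}\bigr)^n\in\ZZ\bigl[4\sqrt{14}\bigr].
\]
This forces $t$ to be even, a contradiction.\qed

\end{document}
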